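\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{geometry}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}

\title{A short proof of the equality conditions for the fractional superadditive volume inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barthe and Madiman showed that the volume of a Minkowski sum of compact sets in $\R^n$ is fractionally superadditive, and Meyer determined when equality occurs. We give a short, self-contained proof of both results. When the partial sums are truncated by parallel half-spaces, the deficit in the inequality turns out to be a monotone function of the points of truncation. This proves the inequality for arbitrary real weights. It also shows that, in the case of equality, each of the natural translates of a partial sum fills the total sum inside its own slab. The equality conditions follow from this in a few lines when $n\geq2$, and from a periodicity argument when $n=1$.
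\end{abstract}

\noindent\textbf{Classification Code.} 52A40

\section{Introduction}

The Brunn--Minkowski--Lyusternik inequality says that $|A+B|^{1/n}\geq|A|^{1/n}+|B|^{1/n}$ for non-empty compact sets $A,B\subset\R^n$, where $|\cdot|$ is Lebesgue measure; see the survey \cite{Gardner}. Two lines of work lead from it to the theorems considered here.

\textbf{1. Fractional Brunn--Minkowski inequalities:} Bobkov, Madiman and Wang \cite{BMW} conjectured that $|\cdot|^{1/n}$ is fractionally superadditive under Minkowski addition of compact sets. Fradelizi, Madiman, Marsiglietti and Zvavitch \cite{FMMZ16} found counterexamples for $n\geq12$. The question then arose of what survives when the exponent $1/n$ is removed.

\textbf{2. Superadditivity of sumsets:} Gyarmati, Matolcsi and Ruzsa \cite{GMR} bounded the size of a sum of $m$ finite sets of integers from below by the sizes of the sums of $m-1$ of them. They cut the smaller sums into pieces and translated the pieces into the total sum. The method was carried over to volume in \cite{FMMZ16,FMMZ18}, and then to all fractional partitions (Definition \ref{def:partition}) in \cite{BM}.

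In the three theorems below, $A_1,\dots,A_m$ are non-empty compact subsets of $\R^n$ and $(\cG,\beta)$ is a fractional partition of $[m]=\{1,\dots,m\}$. We write $A_S=\sum_{i\in S}A_i$ and $A=A_{[m]}$.

\begin{theorem}[Barthe and Madiman \cite{BM}]\label{thm:ineq}
In every dimension $n\geq1$,
\begin{equation}\label{eq:main}
|A|\geq\sum_{S\in\cG}\beta(S)\,|A_S|.
\end{equation}
\end{theorem}

Meyer characterized equality in \eqref{eq:main}. His statements refer to the translated partition, which is what remains of $(\cG,\beta)$ once the one-point summands are discarded (see Section \ref{sec:notation}).

\begin{theorem}[Meyer {\cite[Theorem 1.3]{Meyer}}]\label{thm:one}
Let $n=1$. Then \eqref{eq:main} is an equality exactly in the following cases:
\begin{enumerate}
\item $|A|=0$.
\item $|A|>0$ and the translated partition is trivial.
\item $|A|>0$, the translated partition is non-trivial, and $A_S$ is an interval (possibly a point) for every $S\in\cG$ with $\beta(S)>0$.
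\end{enumerate}
\end{theorem}

\begin{theorem}[Meyer {\cite[Theorem 1.4]{Meyer}}]\label{thm:n}
Let $n\geq2$. Then \eqref{eq:main} is an equality exactly in the following cases:
\begin{enumerate}
\item The translated partition is trivial.
\item The translated partition is non-trivial and $|A|=0$.
\end{enumerate}
\end{theorem}

The only earlier proof of Theorems \ref{thm:one} and \ref{thm:n} that we know of is the one in \cite{Meyer}. It reduces to rational weights and inspects the combinatorial construction of \cite{BM}, to find that equality forces $A$ to agree with a translate of $A_S$ in a slab at the bottom of $A$. Working only at the bottom of $A$ leads to a long case analysis, according to where the measure of each partial sum begins and, for $n\geq2$, how the partial sums meet their supporting hyperplanes.

We show that the agreement holds for \emph{every} translate $c+A_S$ with $c\in A_{[m]\setminus S}$ (Lemma \ref{lem:slab}). Two such translates can then be compared directly, and the case analysis disappears. The lemma comes from a monotonicity argument that also proves Theorem \ref{thm:ineq}, with no reduction to rational weights. Beyond the basic properties of Lebesgue measure, we use only the existence of a density point in a subset of $\R$ of positive measure.

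Some ingredients are taken from earlier work. Translating a slice of $A_S$ into $A$ is the device of \cite{GMR,FMMZ18,BM}. The plan of comparing $A_S$ with $A$ inside a slab is Meyer's, and translations parallel to the slab and small translations on the line both occur in his case analysis. The proof that intervals give equality is that of \cite{BM}. What we add is the monotone function, the resulting lemma for all translates, and the short deductions from it.

\section{Notation and definitions}\label{sec:notation}

We put $A_\varnothing=\{0\}$ and $S^c=[m]\setminus S$, so that $A=A_S+A_{S^c}$ for every $S\subseteq[m]$. We write $E\doteq F$ when the sets $E$ and $F$ differ by a null set.

\begin{definition}\label{def:partition}
A \emph{fractional partition} of $[m]$ consists of a family $\cG$ of subsets of $[m]$ and weights $\beta(S)\geq0$, $S\in\cG$, such that
\begin{equation}\label{eq:weights}
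\sum_{S\in\cG:\,i\in S}\beta(S)=1\qquad\text{for every }i\in[m].
\end{equation}
\end{definition}

Sets of weight zero play no role, so we assume that $\beta(S)>0$ for all $S\in\cG$. Let
\begin{equation*}
K:=\{i\in[m]:A_i\text{ has at least two points}\},\qquad
\gamma:=\sum_{S\in\cG:\,S\supseteq K}\beta(S).
\end{equation*}
The \emph{translated partition} of \cite[Remark 4.2]{Meyer} is obtained by intersecting the members of $\cG$ with $K$ and renormalizing. It is trivial precisely when $\gamma=1$, and this is all we need to know about it. By \eqref{eq:weights}, when $K\neq\varnothing$ the condition $\gamma=1$ is equivalent to the following:
\begin{equation}\label{eq:trivial}
\text{every $S\in\cG$ either contains $K$ or is disjoint from $K$.}
\end{equation}
If $K=\varnothing$, then $A$ is a point and the theorems hold under either convention.

\begin{remark}\label{rem:easy}
Equality holds in \eqref{eq:main} if $|A|=0$, because $A$ contains a translate of each $A_S$. It also holds if the translated partition is trivial. Indeed, $A_S$ is a translate of $A$ when $S\supseteq K$ and is a point when $S\cap K=\varnothing$, so the right side of \eqref{eq:main} is $\gamma|A|=|A|$.
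\end{remark}

\section{Initial observations}\label{sec:initial}

Fix a non-zero linear functional $\pi:\R^n\to\R$. For $S\subseteq[m]$ let
\begin{equation*}
W_S:=\pi^{-1}\big(\conv\pi(A_S)\big)
\end{equation*}
be the thinnest slab parallel to $\ker\pi$ that contains $A_S$. The next lemma includes Theorem \ref{thm:ineq}.

\begin{lemma}\label{lem:slab}
Inequality \eqref{eq:main} holds. If it is an equality, then
\begin{equation}\label{eq:slab}
A\cap(c+W_S)\doteq c+A_S\qquad\text{for all }S\in\cG\text{ and all }c\in A_{S^c}.
\end{equation}
\end{lemma}

\begin{proof}
For $x=(x_1,\dots,x_m)\in A_1\times\dots\times A_m$ and $S\subseteq[m]$, set $x_S:=\sum_{i\in S}x_i$ and
\begin{equation*}
v_S(x):=\big|\{y\in A_S:\pi(y)\leq\pi(x_S)\}\big|,\qquad v:=v_{[m]},\qquad
D:=v-\sum_{S\in\cG}\beta(S)\,v_S.
\end{equation*}
We claim that $D$ is non-decreasing in each coordinate. Suppose that $x$ and $x'$ differ only in coordinate $i$, with $\pi(x_i)\leq\pi(x_i')$, and put
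\begin{equation*}
\delta_S:=v_S(x')-v_S(x)=\big|\{y\in A_S:\pi(x_S)<\pi(y)\leq\pi(x'_S)\}\big|.
\end{equation*}
If $i\notin S$, then $\delta_S=0$. If $i\in S$, then translation by $x_{S^c}=x'_{S^c}\in A_{S^c}$ carries the set measured by $\delta_S$ into the set measured by $\delta_{[m]}$, so $\delta_S\leq\delta_{[m]}$. By \eqref{eq:weights},
\begin{equation}\label{eq:step}
D(x')-D(x)=\sum_{S\in\cG:\,i\in S}\beta(S)\,(\delta_{[m]}-\delta_S)\geq0,
\end{equation}
which is the claim.

Let $p_i$ and $q_i$ be points of $A_i$ at which $\pi$ is least and greatest. Then $v_S(p)=0$, since hyperplanes are null, and $v_S(q)=|A_S|$. Passing from $p$ to $x$ and then to $q$, one coordinate at a time, we get for every $x$
\begin{equation*}
0=D(p)\leq D(x)\leq D(q)=|A|-\sum_{S\in\cG}\beta(S)\,|A_S|.
\end{equation*}
This proves \eqref{eq:main}.

If \eqref{eq:main} is an equality, then $D$ vanishes identically, and hence so does every term of the sum in \eqref{eq:step}. Thus, for $S\in\cG$, the function $v-v_S$ does not depend on the coordinates in $S$. Write $c\in A_{S^c}$ as $\sum_{i\notin S}c_i$ with $c_i\in A_i$. Take $x_i=x_i'=c_i$ for $i\notin S$, and $x_i=p_i$, $x_i'=q_i$ for $i\in S$. Then
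\begin{equation*}
|A\cap(c+W_S)|=v(x')-v(x)=v_S(x')-v_S(x)=|A_S|.
\end{equation*}
Since $c+A_S\subseteq A\cap(c+W_S)$, this gives \eqref{eq:slab}.
\end{proof}

\section{Proof of Theorem \ref{thm:one}}

Here $n=1$, and $W_S$ is the interval $\conv(A_S)$.

\begin{lemma}\label{lem:finite}
Suppose that \eqref{eq:main} is an equality and that $|A|>0$. If $S\in\cG$ and $A_S$ is not an interval, then $A_{S^c}$ is finite.
\end{lemma}

\begin{proof}
Let $z\in A$ be a Lebesgue density point of $A$, and choose $c\in A_{S^c}$ with $z\in c+A_S$. The interval $c+W_S$ has positive length and contains $z$, so it meets $A$ in a set of positive measure. By \eqref{eq:slab}, $|A_S|>0$.

Since $A_S$ is compact and not an interval, $W_S\setminus A_S$ contains a non-empty open interval $J$. If the bounded set $A_{S^c}$ were infinite, it would contain points $c'$ and $c'+h$ with $0<h<|J|$. Applying \eqref{eq:slab} to both, we would have
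\begin{equation*}
\mathbf{1}_{A_S}(y+h)=\mathbf{1}_A(c'+h+y)=\mathbf{1}_{A_S}(y)
\end{equation*}
for almost every $y$ such that $y,y+h\in W_S$. So $\mathbf{1}_{A_S}$ would have period $h$ almost everywhere on the interval $W_S$. It vanishes on $J$, which is longer than a period, so we would get $|A_S|=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Let $G_S:=W_S\setminus A_S$ be the union of the gaps of $A_S$, and let $G:=G_{[m]}$. Each $G_S$ is open, so $|G_S|=0$ exactly when $A_S$ is an interval. Since $|W_S|=\sum_{i\in S}|W_{\{i\}}|$, condition \eqref{eq:weights} gives $|W_{[m]}|=\sum_{S\in\cG}\beta(S)|W_S|$. Hence \eqref{eq:main} is equivalent to
\begin{equation}\label{eq:gaps}
|G|\leq\sum_{S\in\cG}\beta(S)\,|G_S|,
\end{equation}
with the same cases of equality. In case 3 of the theorem the right side of \eqref{eq:gaps} is zero, so equality holds. Cases 1 and 2 are covered by Remark \ref{rem:easy}.

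Conversely, suppose that equality holds, that $|A|>0$, and that the family
\begin{equation*}
\cB:=\{S\in\cG:A_S\text{ is not an interval}\}
\end{equation*}
is non-empty. We must show that the translated partition is trivial. Let $b:=\sum_{S\in\cB}\beta(S)$. For $S\in\cG$ and $c\in A_{S^c}$, the set $c+G_S$ lies in $W_{[m]}$, and by \eqref{eq:slab} it meets $A$ in a null set. Therefore $|G_S|\leq|G|$, and equality in \eqref{eq:gaps} yields
\begin{equation*}
0<|G|=\sum_{S\in\cB}\beta(S)\,|G_S|\leq b\,|G|.
\end{equation*}
Thus $b\geq1$.

Let $j$ be any index for which $A_j$ is infinite; there is at least one because $|A|>0$. By Lemma \ref{lem:finite}, $j$ lies in every member of $\cB$. Now \eqref{eq:weights} shows that $b=1$ and that $j$ lies in no member of $\cG\setminus\cB$. So for $S\in\cG\setminus\cB$ the interval $A_S$ is a finite set, hence a point, and $S\cap K=\varnothing$. Each $i\in K$ therefore lies only in members of $\cB$. Since $b=1$, it must lie in all of them, again by \eqref{eq:weights}. This is condition \eqref{eq:trivial}.
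\end{proof}

\section{Proof of Theorem \ref{thm:n}}

When $n\geq2$ the functional $\pi$ can be chosen so that two different translates of $A_S$ have the same slab.

\begin{proof}[Proof of Theorem \ref{thm:n}]
Both conditions give equality by Remark \ref{rem:easy}. Conversely, assume equality, and let $S\in\cG$ be a set that does not contain $K$. Then $A_{S^c}$ contains two points $c$ and $c+h$ with $h\neq0$. As $n\geq2$, there is a non-zero linear functional $\pi$ with $\pi(h)=0$. For this functional $h+W_S=W_S$, so \eqref{eq:slab} gives
\begin{equation*}
c+A_S\doteq A\cap(c+W_S)\doteq c+h+A_S.
\end{equation*}
It follows that $A_S\doteq A_S+kh$ for every positive integer $k$. For large $k$ these two sets are disjoint, and hence $|A_S|=0$.

Only the sets $S\supseteq K$ now contribute to the right side of \eqref{eq:main}, and for these $A_S$ is a translate of $A$. The equality therefore reads $|A|=\gamma|A|$. Either $|A|=0$, or $\gamma=1$ and the translated partition is trivial.
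\end{proof}

\end{document}
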